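# Classification and non-uniqueness of multi-solitons for coupled lowest Landau level equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomann constructed a solution of the coupled lowest Landau level system that is asymptotic to a given sum of $N$ solitons, and proved it unique under a strong exponential weight. We classify all solutions converging to such a sum in $L^2$, with no assumption on weight or rate. They form a family with $dN$ real parameters, where $d\ge4$ is a universal integer. In particular, uniqueness fails in every polynomially weighted space, and the solitons are orbitally unstable. We also find the optimal Gaussian rate of convergence for Thomann's solution.

## 1. Introduction

Let $\mathcal E=\{f(z)e^{-|z|^2/2}: f\text{ entire}\}\cap L^2(\mathbb C)$, and let $\Pi$ be the orthogonal projection onto $\mathcal E$. We study
$$i\partial_tu=\Pi(|v|^2u),\qquad i\partial_tv=-\Pi(|u|^2v).\tag{1}$$
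We write this as $\dot w=\mathcal N(w)$ in the real Hilbert space $\mathsf H=\mathcal E\times\mathcal E$, with norm $\|\cdot\|$. The flow is global [ST]. It commutes with the five-dimensional group $G$ generated by the two phase rotations, the rotations of $\mathbb C$, and the magnetic translations $R_\alpha u(z)=u(z+\alpha)e^{(\bar z\alpha-z\bar\alpha)/2}$.

Schwinte and Thomann [ST] found the solution $e^{tA}\Phi$, where
$$\Phi=\sqrt8\,(1+\sqrt3z,\ 1-\sqrt3z)\,e^{-|z|^2/2},\qquad e^{tA}=\operatorname{diag}(e^{-7it},e^{7it})R_{i\sqrt3\,t}.$$
They proved that, up to scaling and $G$, it is the only traveling wave with nonzero speed and finitely many zeros. We call these waves *solitons*. Fix $N\ge1$ of them,
$$S_j(t)=k_j\mathsf g_j(t)\Phi,\qquad k_j>0,\qquad \mathsf g_j(t)=\mathsf g_j(0)e^{k_j^2tA}\in G.$$
The wave $S_j$ is centred at $-\alpha_jt+O(1)$, with $\alpha_j\neq0$. Assume that the $\alpha_j$ are distinct, and put $S=\sum S_j$ and $\alpha_\sharp=\min_{j\ne l}|\alpha_j-\alpha_l|$.

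**Previous results.** The best results I know for (1) are the following two, from [T].

* *Existence.* There is a solution $w_*$ such that, for all $\kappa>0$, $m\in\mathbb N$ and $c<1/4$,
$$\|e^{\kappa|z|}\partial_t^m(w_*-S)(t)\|\le Ce^{-c\alpha_\sharp^2t^2}\qquad(t\ge0).\tag{2}$$
It does not depend on $\kappa$, by Grönwall's lemma. For $N=1$ we set $w_*=S$.
* *Conditional uniqueness.* If $\kappa$ is large enough, $w_*$ is the only solution with $\|e^{\kappa|z|}(w-S)(t)\|\to0$.

The paper [T] asks whether the exponential weight can be relaxed to $\langle z\rangle^s$ for some $s\ge0$.

**Theorem.** There is an integer $d$, with $4\le d<\infty$ and independent of $N$ and $S$, such that the following hold.

1. There are solutions $(w_a)_{a\in\mathbb R^{dN}}$, with $w_0=w_*$ and with $a\mapsto w_a(0)$ injective and locally Lipschitz, such that for every solution $w$ in $\mathsf H$,
$$\lim_{t\to+\infty}\|w(t)-S(t)\|=0\iff w=w_a\text{ for some }a.$$
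2. There are $\kappa,\nu>0$, depending only on $S$, such that $\|e^{\kappa|z|}(w_a-S)(t)\|\le C_ae^{-\nu t}$ for all $a$ and all $t\ge0$.
3. For $N\ge2$, estimate (2) holds for every $c<3/8$. There is a two-soliton for which it fails for every $c>3/8$.
4. Every soliton is linearly unstable, and is orbitally unstable in $L^2$ modulo $G$.

Thus Thomann's question has a negative answer for every $s$ and every $S$. His uniqueness theorem also fails for small exponential weights. The integer $d$ is the number of decaying eigenmodes of the linearization at $\Phi$. I do not determine whether $d=4$.

For other equations, non-uniqueness caused by instability appears in [CL]. Classifications were proved in [C] and [CJ], and under a decay assumption in [MM]. We use standard modulation, Kato smoothing and Lyapunov–Perron arguments. The main new step is the spectral analysis of §§3–5, for an operator whose essential spectrum is the whole imaginary axis. The second new step is the control, in §6, of three neutral modes that do not come from $G$.

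## 2. Preliminaries

The kernel of $\Pi$ has modulus $\pi^{-1}e^{-|z-z'|^2/2}$. Hence, for real Lipschitz $\varphi$,
$$\|e^\varphi\Pi F\|_{L^2}+\|e^\varphi\Pi F\|_{L^\infty}\le C\|e^\varphi F\|_{L^2},\tag{3}$$
where $C$ depends only on the Lipschitz constant.

Put $f^*(z)=\overline{f(\bar z)}$ and $Df(z)=f(z/2)$. For $u_j=f_je^{-|z|^2/2}$, the kernel formula gives
$$\Pi(u_1\bar u_2u_3)=\tfrac12\,\big[f_2^*(\partial_z)D(f_1f_3)\big]\,e^{-|z|^2/2}.\tag{4}$$

**Lemma 1.** For $N\ge2$ and all $\kappa,m$, the defect $\mathcal S=\mathcal N(S)-\dot S$ satisfies
$$\|e^{\kappa|z|}\partial_t^m\mathcal S(t)\|\le e^{-\frac38\alpha_\sharp^2t^2+C(1+t)}\qquad(t\geq0).$$

*Proof.* Let $e_a=e^{az-|a|^2/2}$. Then $e_b^*(\partial_z)D(e_ae_c)$ equals $e_{(a+c)/2}$ times a scalar of modulus
$$\exp\big(-\tfrac18|a-c|^2-\tfrac14|a-b|^2-\tfrac14|c-b|^2\big).\tag{5}$$
The terms of $\partial_t^m\mathcal S$ have this form up to polynomial factors, and their three solitons are not all the same. So (5) is at most $e^{-\frac38\alpha_\sharp^2t^2+C(1+t)}$. The polynomials and the weight cost another factor $e^{C(1+t)}$. ∎

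Let $\mathsf H_\pm$ be the spaces of pairs of functions $fe^{-|z|^2/2}$, with $f$ entire, for which $\|r\|_\pm=\|e^{\pm|z|}r\|_{L^2}$ is finite. Set
$$\mathcal K=\mathcal N'(\Phi),\qquad \mathcal L=-A+\mathcal K.$$
By (3) and Montel's theorem, the inclusion $\mathsf H_+\subset\mathsf H$ and the map $\mathcal K:\mathsf H_-\to\mathsf H_+$ are compact. We complexify these real spaces when discussing spectra.

Since $\|e^{sA}\|_{\mathsf H_+\to\mathsf H_-}\le e^{-\sqrt3|s|}$, the operator
$$\mathcal R(\Omega)=\int_0^\infty e^{i\Omega s}e^{sA}\,ds:\ \mathsf H_+\to\mathsf H_-$$
is holomorphic for $\operatorname{Im}\Omega>-\sqrt3$. For $\operatorname{Im}\Omega>0$ it equals $(-A-i\Omega)^{-1}$. We call the elements of $\mathcal R(\Omega)\mathsf H_+$ *outgoing*.

Let $\mathcal K':\mathsf H_-\to\mathsf H_+$ be compact. By the Riemann–Lebesgue lemma, $\mathcal R(\Omega)\mathcal K'\to0$ as $|\Omega|\to\infty$ in the closed upper half-plane. By the analytic Fredholm theorem,
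$$(1+\mathcal R(\Omega)\mathcal K')^{-1}\text{ is meromorphic, with finitely many poles in }\operatorname{Im}\Omega\ge0.\tag{6}$$

**Lemma 2.** The eigenvalues of $\mathcal L$ with negative real part have finite total algebraic multiplicity $d$. There is an invariant splitting $\mathsf H=\mathsf H_s\oplus\mathsf H'$ with $\dim\mathsf H_s=d$ such that, for some $\nu_0>0$ and every $\varepsilon>0$,
$$\|e^{t\mathcal L}|_{\mathsf H_s}\|\le Ce^{-\nu_0t},\qquad \|e^{-t\mathcal L}|_{\mathsf H'}\|\le C_\varepsilon e^{\varepsilon t}\qquad(t\ge0).$$

*Proof.* By Duhamel's formula, $e^{\mathcal L}$ is an invertible compact perturbation of the unitary operator $e^{-A}$. So its spectrum in the open unit disc consists of isolated eigenvalues of finite multiplicity. The corresponding spectral subspaces are sums of generalized eigenspaces of $\mathcal L$. There are finitely many of these, by (6). The bounds follow from the spectral radius formula. ∎

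## 3. Reduction to a recurrence

Write $(u,v)=\sqrt8\,(f(x),g(x))e^{-|z|^2/2}$ with $x=\sqrt3z$. Put $\partial=\partial_x$ and $X=x+3\partial$. The monomials are orthogonal, and $\|x^n\|^2$ is proportional to $\omega_n:=3^nn!/162$. By (4),
$$\mathcal N(f,g)=\big(-4i\,g^*(3\partial)D(fg),\ 4i\,f^*(3\partial)D(fg)\big).$$
In these coordinates $\Phi=(1+x,1-x)$ and $A=i\operatorname{diag}(X-7,X+7)$.

The involution $(f,g)\mapsto(g^*(-x),f^*(-x))$ fixes $\Phi$ and commutes with $\mathcal N$ and $A$. So $\mathcal L$ preserves the two *sectors* $g(x)=\sigma f^*(-x)$, where $\sigma=\pm$.

Write $f=\xi+i\eta$ in the sector $+$ and $f=i(\xi+i\eta)$ in the sector $-$. Here $\xi,\eta$ have real Taylor coefficients $\xi_n,\eta_n$. Differentiating $\mathcal N$ gives
$$\mathcal L(\xi,\eta)=(L_-^\sigma\eta,\,-L_+^\sigma\xi),\qquad L^\sigma_\pm=J_\pm+\sigma B,$$
$$J_\pm=X-7+8(1-3\partial)D\,\mathrm{Par}_\pm\,(1-x),\qquad Bh=h_0(4-x^2)+6h_1x-18h_2.$$
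The operators $\mathrm{Par}_\pm$ take the even and odd parts, and the $L^\sigma_\pm$ are symmetric.

Let $\epsilon_n^\pm=2^{3-n}$ if $(-1)^n=\pm1$, and $\epsilon_n^\pm=0$ otherwise. Then
$$(J_\pm h)_n=3(n-1)h_n-(1-\epsilon_n^\pm)(h_n-h_{n-1})+3(n+1)(1-\epsilon^\pm_{n+1})(h_{n+1}-h_n).\tag{7}$$
On the basis $1,x,x^2$, the upper left blocks of $L_+^+,L_-^+,L_+^-,L_-^-$ are, in this order,
$$\begin{pmatrix}5&3&-18\\1&11&-6\\-1&-1&-5\end{pmatrix},\ \begin{pmatrix}9&-9&-18\\-3&3&6\\-1&1&2\end{pmatrix},\ \begin{pmatrix}-3&3&18\\1&-1&-6\\1&-1&-5\end{pmatrix},\ \begin{pmatrix}1&-9&18\\-3&-9&6\\1&1&2\end{pmatrix}.\tag{8}$$
For $L_-^\sigma$ this block is decoupled from the higher indices. For $L_+^\sigma$ the only couplings are the term $9\xi_3$ in row $2$ and the term $\xi_2$ in row $3$.

Let $\mathfrak g$ be the Lie algebra of $G$, and let $\mathsf T=\mathfrak g\Phi$. The table describes $\mathsf T$ and defines three linear functionals, denoted collectively by $b$.

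| Sector | $\mathsf T$ | $b$ |
|---|---|---|
| $+$ | $\xi=0$, $\eta\in\operatorname{span}(1+x,\,3+x+x^2)$ | $\langle\xi,1+x\rangle$, $\langle\xi,3+x+x^2\rangle$ |
| $-$ | $\xi\in\operatorname{span}(1,x)$, $\eta\in\operatorname{span}(-3+x+x^2)$ | $\langle\eta,1+x\rangle$ |

By (8), we have $\mathcal L\mathsf T\subset\mathsf T\subset\ker b$ and $b\circ\mathcal L=0$.

Now complexify and substitute $\eta\to i\eta$. Then $\mathcal L=i\mathbf L$, with $\mathbf L(\xi,\eta)=(L_-^\sigma\eta,L_+^\sigma\xi)$.

Put $\lambda(\eta)=-\sigma\eta_0+\eta_1+2\eta_2$. In each sector, $\xi_2$, $\lambda(\eta)$ and $(\xi_n,\eta_n)_{n\ge3}$ are coordinates on $\ker b/\mathsf T$. In the sector $+$, the condition $b=0$ means $(\xi_0,\xi_1)=(-9,3)\xi_2$. So (8) gives, on $\ker b$,
$$(L_-^\sigma\eta)_2=\lambda(\eta),\qquad\lambda(L_+^\sigma\xi)=\varpi_\sigma\xi_2+18\xi_3,\qquad\varpi_+=74,\quad\varpi_-=2.$$
Therefore the equation $\mathbf Lr=\Omega r$ in $\ker b/\mathsf T$ is equivalent to $\lambda(\eta)=\Omega\xi_2$ together with
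$$(J_+\xi)_n=\Omega\eta_n,\qquad(J_-\eta)_n=\Omega\xi_n\qquad(n\ge3),\tag{9}$$
$$18\xi_3=(\Omega^2-\varpi_\sigma)\xi_2.\tag{10}$$

A solution $((\xi_n)_{n\ge2},(\eta_n)_{n\ge3})$ of (9) is determined by $(\xi_2,\xi_3,\eta_3)$. We call it outgoing if it agrees with an outgoing vector for $n\ge3$. Let $(B_\theta)$ denote the boundary condition $\xi_3=\theta\xi_2$. For $\theta=\infty$ this means $\xi_2=0$.

**Proposition 3.** Let $\psi$ be a nonzero outgoing solution of (9), with $\Omega\ge0$.

* (a) If $\Omega\le\sqrt2$, then $\psi$ satisfies no $(B_\theta)$ with $\theta\le0$ or $\theta=\infty$.
* (b) If $\Omega\ge\sqrt2$, then $\operatorname{Im}(\xi_3\bar\xi_2)>0$.
* (c) If $\Omega=0$, then $\psi$ does not satisfy $(B_{113/117})$.

Negative $\Omega$ are covered by the symmetry $(\xi,\eta,\Omega)\mapsto(\bar\xi,-\bar\eta,-\bar\Omega)$.

## 4. Proof of Proposition 3

With $h^+=\xi$ and $h^-=\eta$, define $p_n^\pm$ and $q_n^\pm$ by
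$$p_n^\pm=\omega_nh_n^\pm,\qquad p_n^\pm-3nq_n^\pm=\omega_n(1-\epsilon_n^\pm)(h_n^\pm-h_{n-1}^\pm).$$
At level $n=3$ we have $(p^+,q^+,p^-,q^-)=(\xi_3,\xi_2/9,\eta_3,\eta_3/9)$. By (7), each level of (9) is obtained from the previous one by a free step followed by a kick.

* The *free step* from level $n$ is $(p^\pm,q^\pm)\mapsto(7p^\pm+\Omega p^\mp-3nq^\pm,\ p^\pm)$.
* The *kick* on arrival at level $n$ acts only on the component of sign $(-1)^n$. It is
$$(p,q)\mapsto(p,q)+\gamma_n(p-3nq)\Big(1,\frac1{3n}\Big),\qquad\gamma_n=\frac1{2^{n-3}-1}.$$

Both operations preserve the Wronskian
$$W(\psi,\tilde\psi)=\omega_{n-1}^{-1}\sum_\pm(p^\pm\tilde q^\pm-q^\pm\tilde p^\pm)=\xi_3\tilde\xi_2-\xi_2\tilde\xi_3.$$

Put $p_1=p^++p^-$ and $p_2=p^+-p^-$, and define $q_1,q_2$ likewise. In these two channels the free step is the Hermite recurrence $f_{n+1}=Ef_n-3nf_{n-1}$, with $E=E_1:=7+\Omega$ and $E=E_2:=7-\Omega$ respectively.

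For $n\ge9$ we have $\gamma_n\le2^{9-n}/63$, so
$$\sum_{n\ge9}\gamma_n\le\tfrac2{63},\qquad\sum_{n\ge9}3n\gamma_n\le\tfrac{20}{21},\qquad\sum_{n\ge9}3n(n-9)\gamma_n\le\tfrac87.\tag{11}$$

### 4.1. The Hermite recurrence

For real $E$ and $0<t<1$, put $\tau=\frac{1-t}{1+t}$ and
$$d\mu_E=\sqrt{\tfrac2{3\pi}}\,\frac{e^{E^2\tau/6}\,dt}{\sqrt{1-t^2}},\qquad F_n=\int t^nd\mu_E,\qquad C_n=E\int\frac{t^n}{1+t}\,d\mu_E.$$
Clearly $C_n+C_{n+1}=EF_n$. Integrating the derivative of $t^n\sqrt{1-t^2}\,e^{E^2\tau/6}$ gives
$$3nF_{n-1}-3(n+1)F_{n+1}=E(C_n-C_{n+1}).$$
Hence $3nF_nF_{n-1}-C_n^2$ is independent of $n$. It equals $1$, because $F_n\sim(3n)^{-1/2}$. Therefore $\zeta_n=(C_n+i)/F_{n-1}$ satisfies
$$\zeta_{n+1}=E-\frac{3n}{\zeta_n},\qquad|\zeta_n|^2=3n\langle t\rangle,\qquad\operatorname{Re}\zeta_n=\frac E2\langle1-\tau\rangle,\tag{12}$$
where $\langle\cdot\rangle$ is the average for the measure $t^{n-1}d\mu_E$. Let $f_n(E)$ be a solution of the Hermite recurrence with $f_n=\zeta_nf_{n-1}$ and $|f_n|^2=\omega_nF_n$.

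The function $F_n$ decreases with $n$, and is even and convex in $E$. The number $|\zeta_n|$ is at most $\sqrt{3n}$, and it decreases with $|E|$ because $\tau$ is decreasing in $t$. For $E>0$, (12) gives
$$|\zeta_n|\le\frac{3n}{E-\min(E/2,|\zeta_{n+1}|)}.\tag{13}$$
The substitution $t=e^{-2u}$, for which $\tau=\tanh u$, gives
$$F_n=\sqrt{\tfrac2{3\pi}}\int_0^\infty\frac{e^{-(2n+1)u+\frac{E^2}6\tanh u}}{\sqrt{\frac12\sinh2u}}\,du\le\Big(3n+\frac32-\frac{E^2}4\Big)^{-1/2},\tag{14}$$
the bound being valid when the last bracket is positive.

### 4.2. A criterion

For a real solution $\chi$ of (9) and $k=1,2$, define at level $n$
$$\ell_k=p_k-\zeta_n(E_k)q_k,\qquad a_k=f_{n-1}(E_k)\,\ell_k/\omega_{n-1}.$$
A free step multiplies $\ell_k$ by $3n/\zeta_n(E_k)$ and preserves $a_k$.

Let $\beta_k=(-1)^{n(k-1)}\omega_n^{-1/2}f_{n-1}(3n-\zeta_n)$, evaluated at $E_k$. Since $\operatorname{Im}\zeta_n=1/F_{n-1}$, the kick acts on $a\in\mathbb C^2$ by
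$$a\mapsto a+\tfrac12\gamma_n\operatorname{Im}(a_1\bar\beta_1+a_2\bar\beta_2)\,\beta,\qquad|\beta_k|^2=3nF_{n-1}-2C_n+F_n.\tag{15}$$
For $E_k\ge1$ we have $|\beta_k|^2\le3nF_{n-1}(E_k)$, or equivalently $|3n-\zeta_n(E_k)|\le3n$.

The maps (15) are invertible, and their differences from the identity are summable. So $a$ has a limit $a^\infty$, which is nonzero if $\chi\ne0$. Call $\chi$ *dominant* if $|a_1^\infty|>|a_2^\infty|$.

**Lemma 4.** Suppose that $\psi\ne0$ is outgoing, $\chi$ is dominant, and $W(\psi,\chi)=0$. Then $\psi$ satisfies $\operatorname{Im}(\xi_3\bar\xi_2)>0$.

*Proof.* In the orthonormal monomial basis, the $(n,l)$ entry of $(E+i0-X)^{-1}$ is $G_n(E)H_l(E)$ for $l\le n$. Here $H_l$ is the normalized Hermite polynomial, and
$$G_n=\frac{(-i)^{n+1}}{\sqrt{n!}}\int_0^\infty(\sqrt3s)^ne^{iEs-3s^2/2}\,ds.$$
Both sequences are linear combinations of $f_n/\sqrt{\omega_n}$ and its conjugate, so they are bounded. Laplace's method gives $G_n/G_{n-1}\to-i$, whereas $\zeta_n/\sqrt{3n}\to i$. Hence $G_n$ is a multiple of $\bar f_n/\sqrt{\omega_n}$.

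The orthonormal coefficients of an element of $\mathsf H_+$ decay faster than any power of $n$. In the two channels, $\mathcal R(\Omega)$ is a multiple of the resolvent of $X$ at $E_1+i0$ and at $E_2-i0$. So there are constants $c_1,c_2$ such that, for $\psi$,
$$p_1=(c_1+o(1))\overline{f_n(E_1)},\qquad p_2=(c_2+o(1))f_n(E_2).$$
We have $(c_1,c_2)\neq0$, since otherwise $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ would both have $a^\infty=0$.

Evaluating the Wronskians at infinity gives
$$-2W(\psi,\chi)=c_1\overline{a_1^\infty}+c_2a_2^\infty,\qquad W(\psi,\bar\psi)=i(|c_2|^2-|c_1|^2).$$
The first identity forces $|c_1|<|c_2|$. Since $W(\psi,\bar\psi)=2i\operatorname{Im}(\xi_3\bar\xi_2)$, the second proves the lemma. ∎

In particular, if $\theta\in\mathbb R\cup\{\infty\}$ and some dominant solution satisfies $(B_\theta)$, then no nonzero outgoing solution does. It remains to find dominant solutions.

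### 4.3. Explicit solutions

Let $\psi^0,\psi^a,\psi^b$ be the solutions with $(\xi_2,\xi_3,\eta_3)=(0,0,1)$, $(0,1,0)$, $(-1,0,0)$. Five steps of the recurrence give the following values at level $8$. All polynomial coefficients displayed in this section are rounded rational numbers.

| | $\psi^0$ | $\psi^a$ | $\psi^b$ |
|---|---|---|---|
| $p^+$ | $-308.166\Omega+575.078\Omega^3+3.35566\Omega^5$ | $-627.060+614.968\Omega^2+27.4998\Omega^4$ | $-498.101+450.347\Omega^2+3.3557\Omega^4$ |
| $q^+$ | $244.416\Omega+56.890\Omega^3+0.00437\Omega^5$ | $-82.883+116.636\Omega^2+1.0046\Omega^4$ | $42.668+50.915\Omega^2+0.0044\Omega^4$ |
| $p^-$ | $-1332+1320.429\Omega^2+80.5048\Omega^4$ | $-26.429\Omega+241.343\Omega^3+\Omega^5$ | $652.429\Omega+74.505\Omega^3$ |
| $q^-$ | $-192+258.905\Omega^2+3.2508\Omega^4$ | $130.429\Omega+20.390\Omega^3$ | $175.571\Omega+3.251\Omega^3$ |

At level $8$, consider the Turán forms $Q_k=p_k^2-E_kp_kq_k+24q_k^2$. Let $\Delta$ be the symmetric bilinear form of $10^{-4}(Q_1-3Q_2)$. Put
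$$\chi^a=\psi^0+2\psi^a,\qquad\chi^b=\psi^0+(\tfrac32-\Omega)\psi^b.$$
Multiplying out gives these coefficients, each with error less than $0.1$.

| | $1$ | $\Omega$ | $\Omega^2$ | $\Omega^3$ | $\Omega^4$ | $\Omega^5$ | $\Omega^6$ | $\Omega^7$ |
|---|---|---|---|---|---|---|---|---|
| $\Delta(\chi^a,\chi^a)$ | 325.9 | 51.6 | 231.0 | 189.8 | 80.9 | 18.7 | 1.8 | 0.2 |
| $\Delta(\chi^a,\chi^b)$ | 246.4 | 77.8 | 125.7 | 73.3 | 23.7 | 3.8 | 0.3 | 0.0 |
| $\Delta(\chi^b,\chi^b)$ | 25.3 | −57.4 | 60.9 | 24.2 | 5.9 | 0.8 | 0.1 | 0.0 |
| $\Delta(\psi^0,\psi^0)$ | −173.8 | 71.0 | −121.5 | 177.5 | −49.7 | 26.4 | −1.3 | 0.2 |

The sum of the remaining terms, of degrees $8$ to $11$, has modulus at most $0.1\Omega^7$. This holds on $[0,\sqrt2]$ for the first three rows and on $[0,4]$ for the last.

On $[0,\sqrt2]$, the first two rows are positive, and the third is at least $25-58\Omega+60\Omega^2>0$. On $[\sqrt2,4]$, the last row is at least
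$$-174+70\Omega-122\Omega^2+(177-50\Omega+20\Omega^2)\Omega^3\ge-174+70\Omega-122\Omega^2+145\Omega^3>0.$$

For $\psi^0$ we also need the following inequalities at level $8$:
$$\begin{aligned}&p_1\ge5q_1>0&&(\Omega\ge2),\\&p_1\ge8.4q_1,\quad|p_2|\le p_1/30,\quad|q_2|\le q_1/30&&(4\le\Omega\le9),\\&p_1\ge14q_1,\quad|p_2|\le p_1,\quad|q_2|\le q_1&&(\Omega\ge9).\end{aligned}\tag{16}$$
For $\Omega\ge2$, all of $p^\pm,q^\pm$ are positive. The polynomial $p_1-5q_1$ has one sign change in its coefficients and is positive at $2$.

For the other inequalities, put $\Omega=4+y$ and divide by $100$:
$$\begin{aligned}p_1&=794.13+627.63y+180.975y^2+24.001y^3+1.4762y^4+0.03356y^5,\\p_2&=-13.96+4.18y-0.003y^2-1.761y^3-0.1339y^4+0.03356y^5,\\q_1&=94.06+58.84y+12.565y^2+1.096y^3+0.0334y^4+0.00004y^5,\\q_2&=-1.60+0.77y+1.145y^2+0.056y^3-0.0316y^4+0.00004y^5.\end{aligned}$$
The polynomial $p_1-8.4q_1$ has positive coefficients. The polynomial $p_1-14q_1$ has one sign change and is positive at $y=5$. On $[0,5]$, the single negative term of $p_1/30-p_2$ is dominated by its $y^4$ term, and that of $q_1/30+q_2$ by its $y^2$ term. Finally, on $[0,5]$,
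$$p_1/30+p_2\ge y^2(6-0.97y-0.09y^2+0.03y^3)\ge0,$$
$$q_1/30-q_2\ge(4.7-0.73y^2+0.032y^4)+(y-0.02y^3)>0.$$
This proves (16).

### 4.4. The range $0\le\Omega\le4$

Let $\phi_n=\arctan(|a_2|/|a_1|)$ at level $n$. This is the Fubini–Study distance from $[a]$ to $[1:0]$.

The kick (15) is the flow of $a'=\operatorname{Im}\langle a,\beta\rangle\beta$ for time $\gamma_n/2$. Split $\beta$ into its components along and orthogonal to $\mathbb Ca$. The Fubini–Study speed of the flow is at most $|\beta^\parallel||\beta^\perp|\le|\beta|^2/2$. Hence, for $0\le\Omega\le4$,
$$\phi_\infty\le\phi_m+\tfrac14\big(F_m(E_1)+F_m(E_2)\big)\sum_{n>m}3n\gamma_n.\tag{17}$$

**Lemma 5.** Let $0\le\Omega\le4$. Suppose that a real solution has $Q_1>3Q_2$ and, if $\Omega>2$, also $p_1^2\ge24q_1^2$ at level $8$. Then it is dominant.

*Proof.* By (12), at level $8$ we have $\omega_7|a_k|^2=\int\mathcal B_k\,t^7d\mu_{E_k}$, where
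$$\mathcal B_k=p_k^2-\tfrac{2t}{1+t}E_kp_kq_k+24tq_k^2=(1-\tau)Q_k+\tau(p_k^2-24q_k^2)+24\tau(1-t)q_k^2.$$
If $E_k^2<96$, then $\mathcal B_k\ge0$. In that case, with $s=(1-E_k^2/96)^{1/2}$, we also have $|p_k^2-24q_k^2|\le Q_k/s$ and $24q_k^2\le Q_k/s^2$.

By (14), the measure $t^7d\mu_7$ is a decreasing function times $u^{-1/2}e^{-41u/6}du$. Its averages therefore satisfy
$$\langle\tau\rangle\le\langle u\rangle\le\tfrac3{41},\qquad\langle\tau(1-t)\rangle\le2\langle u^2\rangle\le\tfrac{54}{1681}.$$
Moreover $\mu_{E_2}\le\mu_7\le\mu_{E_1}$. We have $1/s\le1.43$ for $|E|\le7$, and $1/s\le2.53$ for $|E|\le9$. It follows that
$$\omega_7|a_2|^2\le1.1\,F_7(7)Q_2,\qquad\text{and}\qquad\omega_7|a_1|^2\ge0.74\,F_7(7)Q_1\ \text{ if }\Omega\le2.$$

Suppose $\Omega\le2$. Then $\tan^2\phi_8<1/2$. By convexity and (14), $F_8(E_1)+F_8(E_2)\le F_8(9)+F_8(5)\le0.437+0.228$. So (11) and (17) give $\phi_\infty\le0.616+0.159<\pi/4$.

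Suppose $2<\Omega\le4$, and put $F=F_8(E_1)$. Now $\mathcal B_1\ge tQ_1$, so $\omega_7|a_1|^2\ge FQ_1$. Since $F_7(7)\le0.313$, we get
$$\phi_\infty\le\sqrt{0.115/F}+\tfrac5{21}(F+0.228).\tag{18}$$
From $27F_9F_8=1+C_9^2\ge2C_9\ge E_1F_9$ we obtain $F\ge1/3$.

For an upper bound on $F$, note that the concave function $\frac{121}6\tanh u-17u$ has maximum below $0.87$. At $u=\log2$ its value is below $0.32$ and its slope is below $-4$. So (14) gives
$$F\le F_8(11)\le\sqrt{\tfrac2{3\pi}}\Big(2e^{0.87}\sqrt{\log2}+\frac{e^{0.32}}{4\sqrt{\log2}}\Big)<2.05.$$
The right side of (18) is convex in $F$. It is less than $0.78<\pi/4$ at both $F=1/3$ and $F=2.05$. ∎

For $\Omega\le\sqrt2$, every nonzero nonnegative combination of $\chi^a$ and $\chi^b$ is therefore dominant. These combinations realize every boundary condition in (a), which proves (a).

For $\sqrt2\le\Omega\le4$, the solution $\psi^0$ is dominant. Since $W(\psi,\psi^0)=0$ for every $\psi$, Lemma 4 proves (b) in this range.

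For (c), let $\Omega=0$, so that the two signs decouple. Every solution $\chi=c(113\psi^a-117\psi^b)+c'\psi^0$ satisfies $(B_{113/117})$. Continuing the recurrence gives the following ratios.

| Level | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|
| $p^+/q^+$ | 0.8762 | −20.392 | 8.2000 | 3.3415 | −2.958 |
| $p^-/q^-$ | 6.9375 | 3.2125 | −1.4047 | 28.354 | 5.836 |

Choose $c,c'$ so that, at level $12$, both $q^\pm$ are positive and the two numbers $p^\pm-\zeta_{12}(7)q^\pm$ have the same modulus. Then $2\phi_{12}$ is the angle between these two numbers. This is the angle subtended at $\zeta_{12}(7)$ by a real interval of length less than $8.8$.

By (14), $\operatorname{Im}\zeta_{12}(7)\ge\sqrt{22.25}$. Hence $\phi_{12}\le\arctan(4.4/\sqrt{22.25})<0.751$. The last term of (17) is below $0.01$. So $\chi$ is dominant, which proves (c).

### 4.5. The range $\Omega\ge4$

We show that $\psi^0$ is dominant. Normalize it so that $|\ell_1|=1$ at level $8$, and let $l=|\ell_2|$ at that level. Choose
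$$s_n\ge|\zeta_n(E_1)|/\sqrt{3n},\qquad\rho\ge\max\Big(1,\ \sup_{n\ge9}\Big|1-\frac{\zeta_n(E_2)}{3n}\Big|\Big).$$
With $P_n=\prod_{m=8}^{n-1}3m/|\zeta_m(E_1)|$, put
$$\Lambda=(|\ell_1|+\rho|\ell_2|)/P_n,\qquad\Theta=(|q_1|+\rho|q_2|)/P_n.$$

Since $|\zeta_n(E_2)|\ge|\zeta_n(E_1)|$, a free step does not increase $\Lambda$. It replaces $q_k$ by $\ell_k+\zeta_nq_k$, so it replaces $\Theta$ by at most $s_n(\Theta+\Lambda/\sqrt{3n})$.

For a kick, note that $p_k-3nq_k=\ell_k-(3n-\zeta_n)q_k$. Put $\varkappa=\frac12\gamma_n(\Lambda+3n\Theta)$. The kick changes $\ell_1/P_n$ by at most $\varkappa$, changes $\ell_2/P_n$ by at most $\rho\varkappa$, and changes each $q_k/P_n$ by at most $\varkappa/(3n)$.

Define
$$t_{n+1}=s_n\big(t_n+(3n)^{-1/2}\big),\qquad\Lambda_n=\Lambda_{n-1}\Big(1+\frac{1+\rho^2}2\gamma_n(1+3nt_n)\Big).$$
If $\Lambda\le\Lambda_n$ and $\Theta\le t_n\Lambda_n$ hold at level $8$, they hold at every level by induction. This uses $t_n\ge1/(3n)$, which is true for the choices below.

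Let $\delta=(F_7(E_2)/F_7(E_1))^{1/2}$. We sum the changes in $a_1$ and $a_2$ over all kicks, using $F_n(E_2)\le F_n(E_1)$. This shows that $\psi^0$ is dominant provided
$$\delta l+(\Lambda_\infty-\Lambda_8)<1.\tag{19}$$

The following choices and bounds come from (11), (12), (13) and (16).

| | $4\le\Omega\le9$ | $\Omega\ge9$ |
|---|---|---|
| $\rho$ | $1.055$ | $1.2$ |
| bound on $\lvert\zeta_8(E_1)\rvert$ | $3.92$ | $2$ |
| $s_8,s_9,\dots$ | $0.8,\ 0.94$, then $1$ | $0.39,\ 0.5,\ 0.5,\ 0.5$, then $1$ |
| bound on $l$ | $0.1$ | $1.58$ |
| $\Lambda_8,\ t_8$ | $1.11,\ 0.21$ | $2.9,\ 0.064$ |
| bound on $t_n$, $n\ge9$ | $0.332+0.175(n-9)$ | $0.105$ for $n=9$, then $0.17+(n-12)_+/6$ |
| bound on $\sum_{n\ge9}\gamma_n(1+3nt_n)$ | $0.55$ | $0.2$ |
| bound on $\Lambda_\infty-\Lambda_8$ | $0.88$ | $0.81$ |

In the first column, $\delta\le1$ gives (19).

For the second column, use $d\log F_7/d(E^2)=\langle\tau\rangle/6$. For $|E|\ge11$ we have $\langle t\rangle\le0.64$, so $\langle\tau\rangle>1/5$ by Jensen's inequality. Also $E_1^2-\max(121,E_2^2)\ge135$. Hence $\delta\le e^{-9/4}$ and $\delta l<0.17$, which gives (19).

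This proves (b) for $\Omega\geq4$ and completes the proof of Proposition 3. ∎

## 5. Spectral consequences

**Proposition 6.** We have $d\ge4$.

*Proof.* Fix a sector. Let $\mathbf L^D$ be the direct sum of the compression of $\mathbf L$ to the indices $n\ge3$ and the scalar $-i$ on the indices $n\le2$. It differs from $\mathbf L$ by a finite matrix, so (6) applies to it.

The vector $\psi_\Omega=-(\mathbf L^D-\Omega)^{-1}(0,x^3)$ solves (9) with $\xi_2=1$. Its coefficient $M(\Omega)=\xi_3$ is meromorphic on the closed upper half-plane and tends to $0$ at infinity. It satisfies $M(-\bar\Omega)=\overline{M(\Omega)}$. It has no real pole, since one would give a nonzero outgoing solution with $\xi_2=0$.

Let $h(\Omega)=18M(\Omega)+\varpi_\sigma-\Omega^2$. By Proposition 3, $h$ avoids $(-\infty,0]$ for $\Omega\ge0$, and $\operatorname{Im}h>0$ for $\Omega\ge\sqrt2$. So $\arg h$ runs from $0$ to $\pi$ along $[0,\infty)$. By symmetry it increases by $2\pi$ along $\mathbb R$. It increases by a further $2\pi$ along the semicircle at infinity. By the argument principle, $h$ has at least two zeros in $\operatorname{Im}\Omega>0$, counted with multiplicity.

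Let $\Omega_0$ be a zero of order $m$. Multiply $\psi_\Omega$ by a nonnegative power of $\Omega-\Omega_0$ to make it holomorphic and nonzero at $\Omega_0$. By (9) and (10), we get a holomorphic vector $r(\Omega)$ in $\ker b/\mathsf T$ with
$$r(\Omega_0)\ne0,\qquad(\mathbf L-\Omega)r(\Omega)=O((\Omega-\Omega_0)^m).$$
Its Taylor coefficients form a Jordan chain of length $m$. Since $\mathsf T$ is finite-dimensional and invariant, $i\Omega_0$ is an eigenvalue of $\mathcal L$ of multiplicity at least $m$. So each of the two sectors contributes at least $2$ to $d$. ∎

Each $\mathsf h\in G$ moves the pointwise moduli of a pair by a rigid motion $z\mapsto c(\mathsf h)+e^{i\vartheta(\mathsf h)}z$. It also has a relative phase $\varphi(\mathsf h)$ between the two components. Define $\pi:\mathfrak g\to\mathbb R^3$ as the differential of $(\vartheta,\varphi,\operatorname{Im}c)$ at the identity. Its kernel is spanned by the common phase and the real translation.

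Let $\mathsf P$ be the orthogonal projection onto $\mathsf T$, and define $\mathsf m(r)\in\mathfrak g$ by $\mathsf m(r)\Phi=\mathsf P\mathcal Lr$. The maps $\mathsf P$, $\mathsf m$ and $b$ involve only finitely many Taylor coefficients, so they are bounded on $\mathsf H_-$. Put
$$\widetilde{\mathcal K}=\mathcal K-\mathsf P\mathcal L,\qquad\mathcal M(\Omega)=1+\mathcal R(\Omega)\widetilde{\mathcal K}.$$

**Proposition 7.** There are a constant $C$ and a real $3\times3$ matrix $\Gamma$ such that, for all real $\Omega$ and all $r\in\mathsf H_-$ with $\mathsf Pr=0$,
$$\|r\|_-\le C\big(\|\mathcal M(\Omega)r\|_-+|b(r)|\big),\tag{20}$$
$$|b(r)-\Gamma\pi\mathsf m(r)|\le C\big(\|\mathcal M(\Omega)r\|_-+\min(1,|\Omega|)\,|b(r)|\big).\tag{21}$$

*Proof.* If $\mathcal M(\Omega)r=0$, then $r$ is outgoing, and $(\mathcal L-i\Omega)r=\mathsf m(r)\Phi$ coefficientwise. If also $b(r)=0$, then (9) and (10) hold. Proposition 3 then gives $r\in\mathsf T$, so $r=0$. The operator $\mathcal M(\Omega)-1$ is compact, depends continuously on $\Omega$, and tends to $0$ at infinity. This proves (20).

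We claim that $\mathcal M(0)r=0$ and $\pi\mathsf m(r)=0$ together imply $b(r)=0$. The space $(\ker\pi)\Phi$ lies in the sector $-$. It is spanned by $(\xi,\eta)=(1+x,0)$ and $(0,-3+x+x^2)$.

In the sector $-$, we therefore have $L_-^-\eta\in\operatorname{span}(1+x)$. Since $L_-^-(-3+x+x^2)=6(1+x)$, this gives
$$6\langle\eta,1+x\rangle=\langle L_-^-\eta,\,-3+x+x^2\rangle=0.$$

In the sector $+$, we have $\mathcal Lr=0$. The first matrix in (8) gives
$$(\xi_0,\xi_1,\xi_3)=\big(\tfrac{45}{13},\tfrac3{13},\tfrac{113}{117}\big)\,\xi_2.$$
So $\xi=0$ by Proposition 3(c), and the claim follows.

Thus $b=\Gamma\pi\mathsf m$ on $\ker\mathcal M(0)\cap\ker\mathsf P$, for some real matrix $\Gamma$. The restriction of $\mathcal M(0)$ to $\ker\mathsf P$ has closed range. Hence the left side of (21) is at most $C\|\mathcal M(0)r\|_-$. Now use $\|\mathcal M(\Omega)-\mathcal M(0)\|\le C\min(1,|\Omega|)$ and (20). ∎

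## 6. Convergence in $L^2$ implies exponential convergence

**Proposition 8.** There is $\nu>0$, depending only on $S$, such that every solution with $\|w(t)-S(t)\|\to0$ satisfies $\|w(t)-S(t)\|=O(e^{-\nu t})$.

*Proof.* Order the solitons so that $|\alpha_1|\le\dots\le|\alpha_N|$. We work on $[T,T']$ with $T$ large. The constants $c,C$ depend only on $S$. The symbol $o(1)$ refers to $T\to\infty$, uniformly in $T'$.

**Step 1: modulation.** The implicit function theorem gives $C^1$ curves $\mathsf h_j(t)\in G$ such that $\mathsf q_j:=\mathsf g_j^{-1}\mathsf h_j\to1$ and
$$w=\sum_jk_j\mathsf h_j\Phi+\varepsilon,\qquad\mathsf P\varepsilon_j=0,\quad\text{where }\varepsilon_j=\mathsf h_j^{-1}\varepsilon.$$
Indeed, the Jacobian of the orthogonality conditions tends to an invertible block diagonal Gram matrix.

Write $\mathsf h_j^{-1}\dot{\mathsf h}_j=k_j^2A+m_j$. Put $y_j=\|\varepsilon_j\|_-$, $y^2=\sum y_j^2$ and $b_j=b(\varepsilon_j)$. Expanding $\mathcal N$ and using (3), we get
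$$\dot\varepsilon=\mathcal N(\varepsilon)+\sum_j\mathsf h_j\big(k_j^2\mathcal K\varepsilon_j-k_jm_j\Phi+O_{\mathsf H_+}(y_j^2)\big)+O_{\mathsf H}(e^{-ct}).$$
Differentiate $\mathsf P\varepsilon_j=0$ and $b_j$, and use $b\circ\mathcal L=0$. This gives
$$m_j=k_j\mathsf m(\varepsilon_j)+O(y_j^2+e^{-ct}),\qquad\dot b_j=O(y_j^2+e^{-ct}).\tag{22}$$
Consequently
$$\dot\varepsilon=\mathcal N(\varepsilon)+\sum_j\mathsf h_j\big(k_j^2\widetilde{\mathcal K}\varepsilon_j+O_{\mathsf H_+}(y_j^2)\big)+O_{\mathsf H}(e^{-ct}).\tag{23}$$

The parameters of $\mathsf q_j$ satisfy
$$\dot\vartheta=d\vartheta(m_j),\qquad\dot\varphi=d\varphi(m_j),\qquad\dot c=-i\sqrt3k_j^2(e^{i\vartheta}-1)+e^{i\vartheta}dc(m_j).$$
Set $\Psi_j=(\vartheta,\varphi,\operatorname{Im}(e^{-i\vartheta/2}c))$. Since $ie^{-i\vartheta/2}(e^{i\vartheta}-1)$ is real,
$$\Psi_j\to0,\qquad\dot\Psi_j=\pi m_j+o(1)|m_j|.\tag{24}$$

**Step 2: local smoothing.** Write $\mathcal N(\varepsilon)=\mathcal V(t)\varepsilon$ by freezing the two real potentials in (1). The propagator $\mathcal U(t,s)$ of $\mathcal V$ is unitary. By (3), its norm is at most $e^{o(1)|t-s|}$ for every weight whose logarithm is $1$-Lipschitz. Hence $\mathcal W_{jl}(t,s)=\mathsf h_j(t)^{-1}\mathcal U(t,s)\mathsf h_l(s)$ satisfies
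$$\|\mathcal W_{jl}(t,s)\|_{\mathsf H_+\to\mathsf H_-}\le Ce^{-|\alpha_jt-\alpha_ls|+o(1)|t-s|}.\tag{25}$$

For $l=j$, this bound is at most $Ce^{-c|t-s|}$. By the $TT^*$ argument, the map $r\mapsto\mathsf h_j(t)^{-1}\mathcal U(t,T')r$ is bounded from $\mathsf H$ to $L^2_t\mathsf H_-$. By duality and composition, every kernel $\mathcal W_{jl}$ defines a bounded operator $L^2_t\mathsf H_+\to L^2_t\mathsf H_-$. We need the part $s\ge t$ of these kernels.

* If $l>j$, then $|\alpha_jt-\alpha_ls|\ge cs$ for $s\ge t$. By (25), this part has norm $o(1)$.
* If $l<j$, the same argument applies to the part $s\le t$. By subtraction, the part $s\ge t$ is bounded.
* If $l=j$, then $\mathcal W_{jj}(t,s)-e^{k_j^2(s-t)A}\to0$ in norm for bounded $|t-s|$. This holds because $\mathcal U\to1$ in norm, $\mathsf q_j\to1$ strongly, and $\mathsf H_+\subset\mathsf H$ is compact. By (25), the difference defines an operator of norm $o(1)$.

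Extend $\varepsilon_j$ and $b_j$ by zero outside $[T,T']$. Define on $\mathbb R$
$$\mathcal F_j(t)=\varepsilon_j(t)+k_j^2\int_t^\infty e^{k_j^2(s-t)A}\widetilde{\mathcal K}\varepsilon_j(s)\,ds.$$
Let $Y_j$ and $Y$ be the $L^2(T,T')$ norms of $y_j$ and $y$. With the untruncated $y$, let $Z(T)=\int_T^\infty e^{-c(s-T)}y(s)^2ds$.

For $t\in[T,T']$, apply Duhamel's formula for (23), starting from time $T'$. For $t<T$, use the decay of $e^{sA}:\mathsf H_+\to\mathsf H_-$. We obtain $\|\mathcal F_j\|_{L^2(\mathbb R;\mathsf H_-)}\le C\Xi_j$, where
$$\Xi_j=\sum_{l<j}Y_l+o(1)Y+Z(T)^{1/2}+\|\varepsilon(T')\|+e^{-cT}.$$

**Step 3: the neutral modes.** The Fourier transform in time gives $\widehat{\mathcal F}_j(\omega)=\mathcal M(\omega/k_j^2)\hat\varepsilon_j(\omega)$. By (20) and Plancherel's theorem,
$$Y_j\le C(\Xi_j+\|b_j\|_{L^2}).$$
Integration by parts gives
$$\|\min(1,|\omega|)\hat b_j\|_{L^2}\le C\big(\|\dot b_j\|_{L^2(T,T')}+|b_j(T)|+|b_j(T')|\big).$$
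So (21), (22) and (24) imply
$$\|b_j-k_j^{-1}\Gamma\dot\Psi_j\|_{L^2(T,T')}\le C(\Xi_j+|b_j(T)|).$$
On the other hand, $\Psi_j=o(1)$. Integrating by parts and using (22),
$$\Big|\int_T^{T'}b_j\cdot\Gamma\dot\Psi_j\,dt\Big|\le o(1)\big(|b_j(T)|+|b_j(T')|+Y^2+e^{-cT}\big).$$
Apply the inequality $\|b_j\|^2\le\|b_j-v\|^2+2\langle b_j,v\rangle$ with $v=k_j^{-1}\Gamma\dot\Psi_j$. It yields
$$Y_j^2\le C\sum_{l<j}Y_l^2+o(1)\big(Y^2+|b_j(T)|\big)+C\big(Z(T)+\|\varepsilon(T')\|+e^{-cT}\big).$$

Use induction on $j$, absorb the term $o(1)Y^2$, and let $T'\to\infty$. It follows that $I(T)=\int_T^\infty y^2$ is finite. Then (22) gives $|b_j(T)|\le C(I(T)+e^{-cT})$, so this term can be absorbed too. We obtain
$$I(T)\le C\big(Z(T)+e^{-cT}\big).$$

**Step 4: decay.** For $L>0$ we have $Z(T)\le I(T)-I(T+L)+e^{-cL}I(T+L)$. Fix $L$ with $Ce^{-cL}\le\frac12$. Since $I(T+L)\le I(T)$, we get
$$I(T+L)\le\frac C{C+1/2}\,I(T)+e^{-cT}.$$
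Thus $I(t)=O(e^{-2\nu t})$ for some $\nu>0$ depending only on $S$.

By (22) and (23), both $\|\varepsilon(t)\|$ and $\int_t^\infty|m_j|$ are $O(e^{-\nu t})$. Integrating the equations for $\vartheta$ and then $c$ from $+\infty$ gives the same bound for these parameters. Finally,
$$\mathsf q_j^{-1}\dot{\mathsf q}_j=m_j+k_j^2(A-\mathsf q_j^{-1}A\mathsf q_j)=m_j+O(|\vartheta|+|c|).$$
So $\operatorname{dist}(\mathsf q_j,1)=O(e^{-\nu t})$, and the proposition follows. ∎

## 7. Proof of the theorem

### Part 1

Decrease the exponent of Proposition 8 so that $\nu<\nu_0\min_jk_j^2$. Let $\mathsf Y$ be the space of continuous maps $r:[T,\infty)\to\mathsf H$ with finite norm $\sup e^{\nu(t-T)}\|r(t)\|$. Put
$$\mathcal K_j(t)=\mathcal N'(S_j(t))=k_j^2\mathsf g_j\mathcal K\mathsf g_j^{-1},\qquad\mathcal I_jr(t)=\int_t^\infty\mathcal K_j(s)r(s)\,ds.$$

By Lemma 2, the kernel of $1+\mathcal I_j$ in $\mathsf Y$ consists of the functions $\mathsf g_j(t)e^{k_j^2(t-T)\mathcal L}r_0$ with $r_0\in\mathsf H_s$. So it has dimension $d$.

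The operator $1+\mathcal I_j$ also has a right inverse bounded uniformly in $T$. To solve $(1+\mathcal I_j)r=F$, put $r=F+\mathsf g_j\tilde r$ and solve
$$\partial_t\tilde r=k_j^2(\mathcal L\tilde r+\mathcal K\mathsf g_j^{-1}F).$$
Integrate the $\mathsf H_s$ component from $T$ and the $\mathsf H'$ component from $+\infty$. Lemma 2 gives the uniform bound.

Hence $\mathcal A=\prod_j(1+\mathcal I_j)$ has a kernel of dimension $dN$ and a uniformly bounded right inverse $\mathcal A^{-1}$.

For $j\ne l$ and $s'\ge s\ge T$, we have
$$\|\mathcal K_j(s)\mathcal K_l(s')\|\le C\min\big(1,e^{-cT+C(s'-s)}\big).$$
So $\|\mathcal I_j\mathcal I_l\|\to0$ as $T\to\infty$. Therefore $\mathcal A=1+\sum\mathcal I_j+o(1)$.

The difference $r=w-w_*$ solves $\dot r=\sum\mathcal K_jr+\mathcal G(t,r)$, with $\mathcal G(t,0)=0$. For $t\geq T$, the Lipschitz constant of $\mathcal G(t,\cdot)$ on the ball of radius $\delta$ is at most $C\delta+o(1)$. Compose $\mathcal G$ with the radial retraction onto this ball, and call the result the *truncated equation*.

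The solutions of the truncated equation in $\mathsf Y$ are the solutions of an equation $\mathcal Ar=\mathcal G_1(r)$ with $\mathcal G_1(0)=0$. For $\delta$ small and $T$ large, $\mathcal A^{-1}\mathcal G_1$ is a contraction on all of $\mathsf Y$. So these solutions are exactly the fixed points
$$r_a=a+\mathcal A^{-1}\mathcal G_1(r_a),\qquad a\in\ker\mathcal A\simeq\mathbb R^{dN}.$$
The map $a\mapsto r_a$ is injective and Lipschitz, and $r_0=0$.

For large $t$, locally uniformly in $a$, we have $\|r_a(t)\|<\delta$. There $w_*+r_a$ coincides with a unique global solution $w_a$ of (1). Uniqueness for the truncated equation shows that $a\mapsto w_a(0)$ is injective. This map is locally Lipschitz because the flow is.

Conversely, suppose that $\|w-S\|\to0$. By Proposition 8, $w-w_*=O(e^{-\nu t})$, so this difference solves the truncated equation for large $t$. Continue it backwards to time $T$ using that globally Lipschitz equation. The result lies in $\mathsf Y$, so it equals some $r_a$. Thus $w=w_a$.

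The bounds $4\le d<\infty$ are Proposition 6 and Lemma 2.

### Part 2

Let $r=w_a-S$, and write $\dot r=\mathcal N(r)+F$. Each term of $F-\mathcal S$ contains a factor $r$ and a factor $S_j$. By (3) and Lemma 1,
$$\|e^{\kappa|z|}F(t)\|\le C_ae^{-(\nu-\kappa\max|\alpha_j|)t}.$$
Let $\mathcal U$ be the unitary propagator obtained by freezing the potentials in $\mathcal N(r)$. Since $\int_0^\infty\|r\|^2<\infty$, estimate (3) shows that $\mathcal U$ is uniformly bounded for the weight $e^{\kappa|z|}$.

We have $r(t)=-\int_t^\infty\mathcal U(t,s)F(s)\,ds$. Taking $\kappa=\nu/(2\max|\alpha_j|)$ gives the claim, with exponent $\nu/2$.

### Part 3

Let $r=w_*-S$. By (3),
$$\|e^{\kappa|z|}\dot r\|\le C\|e^{\kappa|z|}r\|+\|e^{\kappa|z|}\mathcal S\|.$$
Thomann's estimate allows us to apply Grönwall's lemma from $+\infty$. This gives
$$\|e^{\kappa|z|}r(t)\|\le\int_t^\infty e^{C(s-t)}\|e^{\kappa|z|}\mathcal S(s)\|\,ds.$$
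Lemma 1 now yields (2) for $m=0$ and all $c<3/8$. Higher derivatives follow by induction from $\dot r=\mathcal N(S+r)-\mathcal N(S)+\mathcal S$.

For optimality, take $S_1=e^{tA}\Phi$ and $S_2(t,z)=S_1(t,-z)$, so that $\alpha_\sharp^2=12$. In the coordinates of §3, $S_1=(f_1,g_1)$ with
$$f_1=e^{-7it+itx-3t^2/2}(1+x+3it),\qquad g_1=e^{7it+itx-3t^2/2}(1-x-3it).$$
Hence $f_1g_2+f_2g_1=2e^{-3t^2}(1+9t^2+x^2)$. By (5), the first component of $\mathcal S$ is
$$-4i(g_1+g_2)^*(3\partial)D(f_1g_2+f_2g_1)+O(e^{-6t^2+Ct}).$$
The $x^2$ coefficient of the main term has modulus $4|1-3it|e^{-9t^2/2}$. Therefore, for large $t$,
$$\|\dot r\|+C\|r\|\ge\|\mathcal S\|\ge e^{-\frac38\alpha_\sharp^2t^2}.$$
So (2) cannot hold for both $m=0$ and $m=1$ with any $c>3/8$.

### Part 4

The map $(u,v)(t)\mapsto(v,u)(-t)$ preserves solutions and preserves the orbit $kG\Phi$. Linear instability therefore follows from Proposition 6.

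For orbital instability, take $N=1$ and $a\ne0$. The map $\mathsf h\mapsto\mathsf h\Phi$ is proper. It is also injective, because a rigid motion fixing the zeros of both components of $\Phi$ is trivial.

Suppose that $w_a(0)=k_1\mathsf g_1(0)\mathsf q\Phi$ for some $\mathsf q\in G$. Then $e^{-tA}\mathsf qe^{tA}\to1$. This forces, in turn, $\vartheta(\mathsf q)=0$, $c(\mathsf q)=0$ and $\mathsf q=1$, which contradicts $a\ne0$.

So $w_a(0)$ lies at positive distance from the closed orbit $k_1G\Phi$. The reversed solution converges to this orbit as $t\to-\infty$ and lies at positive distance from it at $t=0$. This is orbital instability. ∎
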